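\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\def\R{{\mathbf R}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\newcommand{\st}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Dispersive boundary layers with incompatible data]{Stability of dispersive boundary layers without compatibility conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider KdV-type equations with small dispersion on the half-line, with a Dirichlet datum at an outflow boundary. Antonelli, Marcati and Spinolo justified the boundary-layer expansion for decreasing fluxes and for data subject to four compatibility conditions. We remove all four. The initial and boundary data may disagree at the corner by any amount, and the resulting transient decays exponentially in $t/\eps$. We also show that the rate of convergence is optimal.

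For the KdV equation we obtain the same result in the whole range where a boundary-layer profile exists, borderline cases excepted. For an arbitrary flux we cover this range when the corner mismatch is zero or small.

The main new ingredient is the exponential stability of boundary layers under arbitrarily large localized perturbations, for decreasing fluxes. Its proof uses the multiplier $y\d_\tau+|\d_\tau|^{2/3}$ in the fast variables.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the limit $\eps\to0^+$ of the problem
\begin{equation}\label{eq:KdV}
\left\{\begin{aligned}
&\d_tu^\eps+\d_x[f(u^\eps)]+\eps^2\d_{xxx}u^\eps=0,\qquad (t,x)\in\,]0,T_0[\,\times\R_+,\\
&u^\eps|_{t=0}=u_{in},\qquad u^\eps|_{x=0}=u_b .
\end{aligned}\right.
\end{equation}
Here $[0,T_0]$ is any interval on which the conservation law
\begin{equation}\label{eq:cl}
\d_tu+\d_x[f(u)]=0,\qquad u|_{t=0}=u_{in},
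\end{equation}
has a regular solution. Precisely, we assume
\begin{equation}\label{eq:reg}
f\in C^3(\R),\qquad u\in C^0([0,T_0];H^3(\R_+)),\qquad u_b\in C^2([0,T_0]).
\end{equation}
A nonzero state at $x=+\infty$ can be absorbed by translating the argument of $f$. We set
\[
u^0(t):=u(t,0),\qquad \delta:=u_b(0)-u_{in}(0),
\]
and call $\delta$ the \emph{corner mismatch}.

When $f'(u^0)<0$ the characteristics leave the domain, and $u^0$ need not agree with $u_b$. The transition between the two values should be given by a \emph{boundary-layer profile} $V(t,x/\eps)$, where
\begin{equation}\label{eq:bl}
\d_y[f(u^0+V)]+\d_{yyy}V=0,\qquad V|_{y=0}=u_b-u^0,\qquad \lim_{y\to+\infty}V=0 .
\end{equation}
Two integrations turn the equation into $(\d_yV)^2=V^2h(u^0,V)$, with
\[
h(\alpha,s):=-2\int_0^1(1-\theta)f'(\alpha+\theta s)\,d\theta
=-\frac2{s^2}\int_0^s[f(\alpha+\xi)-f(\alpha)]\,d\xi .
\]
Hence a nontrivial profile can exist only if $h(u^0,\cdot)\ge0$ between $0$ and $u_b-u^0$. We assume the strict form of this necessary condition: for every $t\in[0,T_0]$,
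\begin{equation}\label{eq:adm}
h(u^0(t),s)>0\quad\text{for all $s$ between $0$ and $u_b(t)-u^0(t)$, endpoints included.}
\end{equation}
At $s=0$ this is the outflow condition $f'(u^0)<0$. Condition \eqref{eq:adm} is automatic if $f'<0$, but it allows $f'$ to change sign both inside the layer and away from the boundary. For the KdV flux $f(u)=3u^2$ it reads
\[
u^0(t)<0,\qquad u_b(t)<-2u^0(t).
\]
From now on $V$ is the monotone solution of \eqref{eq:bl}, defined by
\begin{equation}\label{eq:V}
\d_yV=-V\sqrt{h(u^0,V)},\qquad V|_{y=0}=u_b-u^0,
\end{equation}
and the remainder $w^\eps$ is defined by
\[
u^\eps(t,x)=u(t,x)+V\Big(t,\frac x\eps\Big)+w^\eps(t,x).
\]

If $\delta\neq0$, then $w^\eps$ is initially of order one. To describe it we write $\bar u:=u_{in}(0)$ and $\bar V:=V(0,\cdot)$, pass to the fast variables $\tau=t/\eps$, $y=x/\eps$, and consider the $\eps$-independent problem
\begin{equation}\label{eq:corner}
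\d_\tau U+\d_y[f(U)]+\d_{yyy}U=0,\qquad U|_{\tau=0}=\bar u,\qquad U|_{y=0}=\bar u+\delta .
\end{equation}
We call $Z:=U-\bar u-\bar V$ the \emph{corner layer}. It vanishes if $\delta=0$.

\begin{theorem}\label{t:main}
Assume \eqref{eq:reg}, \eqref{eq:adm} and one of the following:
\begin{itemize}
\item[(a)] $f'<0$ on $\R$, and $\delta$ is arbitrary;
\item[(b)] $f$ is a polynomial of degree two, and $\delta$ is arbitrary;
\item[(c)] $f$ is arbitrary, and $|\delta|\le\delta_0$, where $\delta_0>0$ depends only on $f$ and $\bar u$.
\end{itemize}
Then there are $\eps_*,K,\gamma>0$ such that, for $0<\eps\le\eps_*$, problem \eqref{eq:KdV} has a unique solution
\begin{equation}\label{eq:class}
u^\eps\in L^\infty(]0,T_0[\times\R_+)\cap C^0([0,T_0];L^2(\R_+))\cap L^2(]0,T_0[;H^1(\R_+)).
\end{equation}
For every $t\in\,]0,T_0]$ it satisfies
\begin{gather}
\int_{\R_+}\big[(w^\eps)^2+\eps^2(\d_xw^\eps)^2\big](t,x)\,dx\le K\eps^3+K\delta^2\eps\Big(\frac\eps t\Big)^{1/3}e^{-\gamma t/\eps},\label{eq:main}\\
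\|w^\eps(t,\cdot)\|_{L^\infty}\le K\eps+K|\delta|e^{-\gamma t/\eps}.\label{eq:sup}
\end{gather}
If $w^\eps$ is replaced by $w^\eps-Z(t/\eps,x/\eps)$, both estimates hold on $[0,T_0]$ without the terms containing $\delta$. Finally, if $\int_{\R_+}V(t,y)\,dy$ is not constant on an interval $[t_1,t_2]\subset\,]0,T_0]$, then
\begin{equation}\label{eq:lower}
\liminf_{\eps\to0^+}\ \eps^{-3}\int_{t_1}^{t_2}\!\!\int_{\R_+}(w^\eps)^2\,dx\,dt>0 .
\end{equation}
\end{theorem}

Thus the left-hand side of \eqref{eq:main} is $O(\eps^3)$ for $t\ge2\gamma^{-1}\eps|\log\eps|$, and for all $t$ if $\delta=0$. When $\delta=0$, the hypothesis of \eqref{eq:lower} holds on some interval as soon as $u_b\not\equiv u^0$. In that case the exponent $3$ is optimal whenever a boundary layer is present.

The closest earlier result, and the only one of this kind known to us, is due to Antonelli, Marcati and Spinolo \cite[Theorem~1.1]{AMS}. They prove the bound $K\eps^3$ for $f\in C^4$ and $H^4$ data. They assume that $f'\le-c<0$ on an interval containing the values of all the solutions involved, and that
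\begin{equation}\label{eq:comp}
u_b(0)=u_{in}(0),\qquad u_{in}'(0)=u_{in}'''(0)=u_b'(0)=0 .
\end{equation}
Their estimate is contained in the case $\delta=0$ of Theorem~\ref{t:main}, and their solution, which is more regular, coincides with ours by uniqueness. Under their convention on the values of the solutions, \eqref{eq:comp} can be dropped entirely. Indeed, if $u$, $u_b$ and $u^\eps$ stay in a fixed compact interval where $f'<0$, one can modify $f$ elsewhere so that (a) holds.

For viscous boundary layers we refer to Xin \cite{Xin}, and for the zero-dispersion limit on the whole line before breaking to Masoero and Raimondo \cite{MR}. Well-posedness on the half-line for fixed $\eps$ is studied, for instance, in \cite{BSZ,BW,CK}. For the KdV flux, Marchant and Smyth \cite{MS} and Leach \cite{Leach} investigated \eqref{eq:corner} and its steady states by formal asymptotics and numerics. Proposition~\ref{p:corner} below proves convergence to the steady state throughout the range \eqref{eq:adm}.

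The main difficulty lies in the corner layer. The energy relative to the profile is dissipated only through one boundary trace, so the energy method of \cite{AMS} does not show that a large perturbation disappears. For decreasing fluxes we prove this in Theorem~\ref{t:global}, by combining a virial identity with a fractional derivative \emph{in time}. The fractional term has a good sign for every monotone nonlinearity and does not differentiate the profile. This use of monotonicity is the principle behind the multipliers of Zames and Falb \cite{ZF} in control theory. The KdV flux is not monotone, but the Miura transform \cite{Miura} leads to a decreasing flux with a nonlinear Robin condition. We show that the associated Lyapunov functional is coercive under \eqref{eq:adm}. Merle and Vega \cite{MV} used the Miura transform to prove stability of solitons on the line.

We also borrow exponential weights from Kato \cite{Kato83} and Pego and Weinstein \cite{PW}, and the passage from integrated to exponential decay from Datko \cite{Datko}. The energy inequality \eqref{eq:E1} is a version of the computation in \cite[\S3]{AMS}.

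\begin{remark}
One would like \eqref{eq:reg} and \eqref{eq:adm} alone to suffice. Theorem~\ref{t:main} establishes this for decreasing fluxes, for the KdV equation, and for data that are continuous or nearly continuous at the corner. We do not know whether it holds for a large mismatch and a flux that is neither decreasing nor quadratic. The alternatives (a)--(c) are used only in Proposition~\ref{p:corner}.
\end{remark}

\subsection*{Paper outline}
In \S\ref{s:prel} we study the profile and state the basic estimates for the perturbation equation. The corner layer is analyzed in \S\ref{s:corner}. The estimates of Theorem~\ref{t:main} are proved in \S\ref{s:main}, and existence and uniqueness in \S\ref{s:wp}. The appendices contain the proofs of two lemmas from \S\ref{s:prel}.

\subsection*{Notation}
Constants $C$ may depend on $f,u,u_b,T_0$, but never on $\eps$ or on time. Subscripts $t,x,\tau,y$ denote derivatives, and $\int$ without limits means $\int_0^\infty dy$.

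\subsubsection*{Function spaces}
\begin{itemize}
\item For $0\le\kappa\le1$, $L^2_\kappa=H^0_\kappa$ and $H^j_\kappa$ are the Lebesgue and Sobolev spaces on $\R_+$ with measure $e^{\kappa y}dy$. We write $\|\cdot\|_\kappa$ for the norm of $L^2_\kappa$ and $\|\cdot\|$ for that of $L^2$. For $\kappa>0$ we often use $\|(1+y)g\|+\|\int_y^\infty g\|_{H^1_\kappa}\le C\|g\|_\kappa$.
\item $H^1_0$ always denotes the functions in $H^1(\R_+)$ vanishing at $y=0$. Its dual is $H^{-1}$, with pairing $\langle\cdot,\cdot\rangle$.
\item $X^j_\kappa(I):=C^0(I;H^j_\kappa)\cap L^2(I;H^{j+1}_\kappa\cap H^1_0)$ for $j=0,1$ and a time interval $I$. We omit $\kappa$ when it is zero.
\end{itemize}

\subsubsection*{Quantities attached to the flux}
\begin{itemize}
\item $p(a,z):=f(a)-f(a+z)$ and $P(a,z):=\int_0^zp(a,s)\,ds$.
\item $N(a,z):=f(a+z)-f(a)-f'(a)z=-\d_aP(a,z)$.
\item A flux is \emph{tame} if $f',f'',f'''$ are bounded on $\R$. A \emph{truncation} of $f$ is a tame flux equal to $f$ on a given compact interval. If $f'\le-c<0$ on that interval, we choose a truncation with derivative at most $-c/2$ on $\R$.
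\end{itemize}

\section{Preliminary results}\label{s:prel}
\subsection{The boundary-layer profile}
\begin{lemma}\label{l:V}
Assume \eqref{eq:reg} and \eqref{eq:adm}. The solution of \eqref{eq:V} solves \eqref{eq:bl}, and there are $k_0,\nu>0$ such that, for $t\in[0,T_0]$,
\begin{gather}
|V|+|V_t|+|V_{tt}|+|V_y|+|V_{ty}|+|V_{yy}|\le Ce^{-k_0y},\label{eq:Vdecay}\\
\int\big[z_y^2-f'(u^0+V)z^2\big]\ge\nu\|z\|_{H^1}^2\qquad\text{for all }z\in H^1_0.\label{eq:coer}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:cl} and \eqref{eq:reg}, $u_t\in C^0([0,T_0];H^2)$ and $u_{tt}\in C^0([0,T_0];H^1)$. So $u$ has bounded continuous derivatives up to order two, and $u^0\in C^2$. On the compact set of pairs $(t,s)$ in \eqref{eq:adm} we have $\sqrt h\ge2k_0$ for some $k_0>0$. Near this set the function $\phi(t,s):=s\sqrt{h(u^0(t),s)}$ is $C^2$. Since $V_y=-\phi(t,V)$, the function $V$ is monotone in $y$ and $|V|\le|u_b-u^0|e^{-2k_0y}$.

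Differentiating $\phi^2$ in $s$ gives $\phi\phi_s=f(u^0)-f(u^0+s)$ and $\phi_s^2+\phi\phi_{ss}=-f'(u^0+s)$. With $\rho:=\phi_s(t,V)$, this means
\[
V_{yy}=f(u^0)-f(u^0+V),\qquad \rho^2-\rho_y=-f'(u^0+V).
\]
The first identity gives \eqref{eq:bl}. Since $\rho\ge2k_0-C|V|$, we also have
\begin{equation}\label{eq:rho}
\exp\Big(-\int_{y'}^y\rho\Big)\le Ce^{-2k_0(y-y')}\qquad\text{for }0\le y'\le y .
\end{equation}
Now $(\d_y+\rho)V_t=O(|V|)$ and $(\d_y+\rho)V_{tt}=O(|V|+|V_t|+V_t^2)$, so \eqref{eq:Vdecay} follows from \eqref{eq:rho} by variation of constants.

By the second identity, the left-hand side of \eqref{eq:coer} equals $\|z_y+\rho z\|^2$. As $z(0)=0$, variation of constants and \eqref{eq:rho} give $\|z\|\le C\|z_y+\rho z\|$. Since $\rho$ is bounded, \eqref{eq:coer} follows.
\end{proof}

\subsection{The perturbation equation}
Let $I$ be a compact time interval. The next two lemmas are proved in the appendices.

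\begin{lemma}\label{l:lin}
Let $0<\kappa\le1$, $z_0\in L^2_\kappa$ and $g\in L^2(I;L^2_\kappa)$. The equation $z_\tau+z_{yyy}=g_y$ has a unique solution $z\in X^0_\kappa(I)$ with initial value $z_0$. It satisfies
\[
\|z\|_{X^j_\kappa(I)}\le C(\kappa,|I|)\big(\|z_0\|_{H^j_\kappa}+\|g\|_{L^2(I;H^j_\kappa)}\big)
\]
for $j=0$. If $z_0\in H^1_\kappa\cap H^1_0$ and $g\in L^2(I;H^1_\kappa)$, then $z\in X^1_\kappa(I)$ and the estimate also holds for $j=1$.
\end{lemma}

All the nonlinear problems below have the form
\begin{equation}\label{eq:pert}
z_\tau+z_{yyy}=\d_y[p(a,z)-r],\qquad z|_{y=0}=0 .
\end{equation}

\begin{lemma}\label{l:pert}
Let $f$ be tame and $0\le\kappa\le1$. Let $a$ be bounded, with $a_y\in L^\infty(I\times\R_+)+L^2(I;L^2_\kappa)$.

{\rm(i)} Let $\kappa>0$. For $z_0\in L^2_\kappa$ and $r\in L^2(I;L^2_\kappa)$, equation \eqref{eq:pert} has a unique solution $z\in X^0_\kappa(I)$ with initial value $z_0$. The map $(z_0,r)\mapsto z$ is Lipschitz, with a constant depending only on $\sup|f'|$, $\kappa$ and $|I|$. If $z_0\in H^1_\kappa\cap H^1_0$ and $r\in L^2(I;H^1_\kappa)$, then $z\in X^1_\kappa(I)$.

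{\rm(ii)} Let $z\in X^0_\kappa(I)$ solve \eqref{eq:pert}, with $r\in L^2(I;H^1_\kappa)$. Let $\psi(y)\ge0$ be smooth, with $|\psi^{(l)}|\le Ce^{\kappa y}$ for $0\le l\le3$. Then, in the sense of distributions,
\begin{equation}\label{eq:E0}
\frac d{d\tau}\int\frac\psi2z^2+\int\psi'\Big[\frac32z_y^2+pz-P\Big]\le\int\Big[\frac{\psi'''}2z^2-\psi a_yN-\psi r_yz\Big],
\end{equation}
where $p,P,N$ are evaluated at $(a,z)$.

{\rm(iii)} In addition to the assumptions of {\rm(ii)}, let $z\in X^1_\kappa(I)$, $r\in C^0(I;L^2)$ and $a_\tau,r_\tau\in L^2(I;H^{-1})$, and let $a$ belong to $C^0(I;H^1)$ up to a constant. Then
\begin{equation}\label{eq:E1}
\frac d{d\tau}\int\Big[\frac12z_y^2+P-rz\Big]\le-\langle a_\tau,N\rangle-\langle r_\tau,z\rangle .
\end{equation}
If moreover $\kappa>0$, $a_\tau=0$ and $r=0$, then $\mu:=-\frac d{d\tau}\int z$ belongs to $L^2(I)$, and
\begin{equation}\label{eq:diss}
\frac{dE}{d\tau}+\frac12\mu^2\le0,\qquad\text{where }E:=\int\Big[\frac12z_y^2+P(a,z)\Big].
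\end{equation}
\end{lemma}

\section{Analysis of the corner layer}\label{s:corner}
\subsection{Global stability of the profile for decreasing fluxes}
In this subsection $f$ is tame, $0<\kappa\le1$, and $\bar a=\bar u+\bar V$ is a stationary profile, given by \eqref{eq:V} for any two constant states satisfying \eqref{eq:adm}. Its perturbations solve
\begin{equation}\label{eq:z}
z_\tau+z_{yyy}=\d_y[p(\bar a,z)],\qquad z|_{y=0}=0 .
\end{equation}
By Lemma~\ref{l:pert}(i), every datum in $L^2_\kappa$ gives a global solution, and
\begin{equation}\label{eq:local}
\|z\|_{X^0_\kappa([s,s+2])}+\|z\|_{X^1_\kappa([s+1,s+2])}\le C\|z(s)\|_\kappa\qquad\text{for }s\ge0.
\end{equation}
For the second term, use $\|p(\bar a,z)\|_{H^1_\kappa}\le C\|z\|_{H^1_\kappa}$ and apply Lemma~\ref{l:lin} from a time $s'\in\,]s,s+1[$ at which $z(s')\in H^1_0$ and $\|z(s')\|_{H^1_\kappa}\le C\|z(s)\|_\kappa$.

\begin{theorem}\label{t:global}
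Let $f$ be tame with $f'\le-c<0$ on $\R$, and let $\kappa^2<c$. There are $C,\gamma>0$ such that every solution of \eqref{eq:z} with datum in $L^2_\kappa$, of any size, satisfies
\begin{equation}\label{eq:expdecay}
\|z\|_{X^1_\kappa([s,s+1])}\le Ce^{-\gamma s}\|z(0)\|_\kappa\qquad\text{for }s\ge1 .
\end{equation}
Moreover, every solution of \eqref{eq:pert} on $[s,\infty[$ with $a=\bar a$ satisfies
\begin{equation}\label{eq:forced}
\int_s^\infty\|z\|_{H^1_\kappa}^2\,d\tau\le C\|z(s)\|_\kappa^2+C\int_s^\infty\|r\|_\kappa^2\,d\tau .
\end{equation}
\end{theorem}

The proof needs two lemmas. The first does not use the sign of $f'$.

\begin{lemma}\label{l:datko}
Suppose that a solution of \eqref{eq:z} satisfies
\begin{equation}\label{eq:datko}
\int_s^\infty\|z\|_\kappa^2\,d\tau\le C_0\|z(s)\|_{H^1_\kappa}^2\qquad\text{for all }s\ge s_0,
\end{equation}
where $s_0\ge2$. Then \eqref{eq:expdecay} holds, with constants that depend on $z$ only through $C_0$ and $s_0$.
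\end{lemma}

\begin{proof}
Call $J(s)$ the left-hand side of \eqref{eq:datko}. By \eqref{eq:local}, $\|z\|_{X^1_\kappa([s,s+1])}\le C\|z(\sigma)\|_\kappa$ for $s\ge2$ and $\sigma\in[s-2,s-1]$. Squaring and integrating in $\sigma$ gives
\[
\|z\|_{X^1_\kappa([s,s+1])}^2\le C_1[J(s-2)-J(s)].
\]
Hence $J(s)\le\frac{C_0C_1}{1+C_0C_1}J(s-2)$ for $s\ge s_0$. Also $J(0)\le C\|z(0)\|_\kappa^2$, by \eqref{eq:local} and \eqref{eq:datko}. So $J$ decays exponentially, and \eqref{eq:expdecay} follows from the displayed inequality and \eqref{eq:local}.
\end{proof}

The second lemma is the key linear inequality. We write $(\cdot,\cdot)$ and $\st\cdot$ for the scalar product and norm of $L^2(\R_\tau\times\R_+)$. The operator $|\d_\tau|^\alpha$ is the Fourier multiplier in $\tau$ with symbol $|\xi|^\alpha$.

\begin{lemma}\label{l:key}
Let $\zeta\in X^1_\kappa(\R)$ and $g\in L^2(\R;H^1_\kappa)$ have compact support in time and satisfy $\zeta_\tau=n_y$, where $n:=g-\zeta_{yy}$. Then $B:=|\d_\tau|^{2/3}\zeta$ is square integrable, and
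\begin{equation}\label{eq:key}
\frac18\st n^2+\frac14\st B^2\le\big((yg)_y,n\big)-(g,B).
\end{equation}
\end{lemma}

\begin{proof}
Mollification in time preserves the hypotheses. Once \eqref{eq:key} is known for the mollified functions, it bounds the mollified $B$ in $L^2$, and we can pass to the limit. So we may assume that $\zeta$ and $g$ are smooth in $\tau$. By the equation, $\zeta$ then takes values in $H^3_\kappa$.

The right-hand side of \eqref{eq:key} equals $Q:=-(g,y\zeta_\tau+B)$. We insert $g=n+\zeta_{yy}$ and integrate by parts. Since $(y\zeta_y,\zeta_{y\tau})=0$ and $B|_{y=0}=0$, we get
\[
-(g,y\zeta_\tau)=\frac12\st n^2+(\zeta_y,\zeta_\tau),\qquad
-(g,B)=-(n,B)+\st{\,|\d_\tau|^{1/3}\zeta_y}^2 .
\]
Let $T$ be the multiplier in $\tau$ with symbol $-i\operatorname{sgn}(\xi)|\xi|^{1/3}$, which preserves real functions, and set $D:=T\zeta_y$. Then $T^*|\d_\tau|^{2/3}=\d_\tau$ and $T^*\d_\tau=-|\d_\tau|^{4/3}$. As $T\zeta$ vanishes at $y=0$, it follows that
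\[
(\zeta_y,\zeta_\tau)=(D,B),\qquad (n,D)=-(\zeta_\tau,T\zeta)=\st B^2 .
\]
Using the last identity to complete the square, we obtain
\begin{align*}
Q&=\frac12\st n^2+(D,B)-(n,B)+\st D^2\\
&=\st{D+\tfrac12(B-n)}^2+\frac14\st{n-B}^2+\frac12\st B^2
\ \ge\ \frac18\st n^2+\frac14\st B^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
We fix $s\ge2$, set $Y:=\|z(s)\|_{H^1_\kappa}^2$, and prove \eqref{eq:datko} with a constant independent of $z$.

{\bf Step 1: uniform bounds.} Since $f'\le-c$, the quantities $pz/2$, $P$ and $pz-P$ all lie between $cz^2/2$ and $Cz^2$. Hence \eqref{eq:diss} gives $\|z(\tau)\|^2\le CY$ for $\tau\ge s$. Also $h\ge c$, so $|\bar a_y|\le Ce^{-\sqrt c\,y}$. Thus \eqref{eq:E0} with $\psi=e^{\kappa y}$ yields
\begin{equation}\label{eq:weighted}
\frac d{d\tau}\|z\|_\kappa^2+3\kappa\|z_y\|_\kappa^2+\kappa(c-\kappa^2)\|z\|_\kappa^2\le C\|z\|^2 .
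\end{equation}
Consequently
\begin{equation}\label{eq:unit}
\|z(\tau)\|_\kappa^2+\int_\tau^{\tau+1}\|z(\sigma)\|_{H^1_\kappa}^2\,d\sigma\le CY\qquad\text{for }\tau\ge s .
\end{equation}

{\bf Step 2: the space-time estimate.} Let $S>s+1$. Take a smooth $\chi(\tau)\in[0,1]$, supported in $[s,S+1]$, equal to $1$ on $[s+1,S]$, with $|\chi'|\le2$. Then $\zeta:=\chi z$ satisfies the hypotheses of Lemma~\ref{l:key} with
\[
g=p(\bar a,\zeta)+g_1,\qquad g_1:=\chi\,p(\bar a,z)-p(\bar a,\chi z)-\chi'\int_y^\infty z .
\]
The error $g_1$ vanishes unless $\tau\in[s,s+1]\cup[S,S+1]$, and $\|g_1\|_{H^1_\kappa}\le C\|z\|_{H^1_\kappa}$. By \eqref{eq:unit}, $\st{g_1}^2+\st{(yg_1)_y}^2\le CY$.

The main part of $g$ makes a nonpositive contribution to \eqref{eq:key}. First,
\[
\big((y\,p(\bar a,\zeta))_y,n\big)=-\int_\R\frac d{d\tau}\Big[\int yP(\bar a,\zeta)\Big]d\tau=0 .
\]
This is immediate for the time mollifications of $\zeta$ and $n$, and it passes to the limit because $\zeta\in C^0(\R;H^1_\kappa)$. Second, for almost every $y$ and an absolute constant $c_*>0$,
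\[
\int_\R p(\bar a,\zeta)B\,d\tau=c_*\iint_{\R^2}\frac{[p(\bar a,\zeta(\tau))-p(\bar a,\zeta(\sigma))]\,[\zeta(\tau)-\zeta(\sigma)]}{|\tau-\sigma|^{5/3}}\,d\tau\,d\sigma\ge0,
\]
because $p(\bar a(y),\cdot)$ is increasing and does not depend on time.

So \eqref{eq:key} and Young's inequality give $\st n^2\le CY$. For $\tau\in[s+1,S]$ we have $n=p(\bar a,z)-z_{yy}$, hence $\int nz\ge c\|z\|^2$ and $c\|z\|\le\|n\|$. Letting $S\to\infty$ we find $\int_s^\infty\|z\|^2d\tau\le CY$. Integrating \eqref{eq:weighted} now gives \eqref{eq:datko}, and Lemma~\ref{l:datko} gives \eqref{eq:expdecay}.

{\bf Step 3: proof of \eqref{eq:forced}.} By \eqref{eq:expdecay} there is $L$ such that $\|z(L)\|_\kappa\le\frac12\|z(0)\|_\kappa$ for all solutions of \eqref{eq:z}. Put $s_j=s+jL$ and $I_j=[s_j,s_{j+1}]$. On $I_j$ we compare the forced solution $z$ with the solution of \eqref{eq:z} having the same value at $s_j$, and with zero. Lemma~\ref{l:pert}(i) gives
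\begin{gather*}
\|z(s_{j+1})\|_\kappa\le\tfrac12\|z(s_j)\|_\kappa+C\|r\|_{L^2(I_j;L^2_\kappa)},\\
\|z\|_{X^0_\kappa(I_j)}\le C\|z(s_j)\|_\kappa+C\|r\|_{L^2(I_j;L^2_\kappa)} .
\end{gather*}
Taking $\ell^2$ norms in $j$ proves \eqref{eq:forced}.
\end{proof}

\subsection{Construction of the corner layer}
The jump at the corner is carried by the self-similar function
\[
\A(\tau,y):=3\int_{y/(3\tau)^{1/3}}^\infty\operatorname{Ai}(\xi)\,d\xi ,
\]
where $\operatorname{Ai}$ is the Airy function. It satisfies $\A_\tau+\A_{yyy}=0$, $\A|_{y=0}=1$, $\A|_{\tau=0}=0$ and $0\le\A\le1$. Since $\operatorname{Ai}$ decays faster than any exponential at $+\infty$, on bounded time intervals we have
\begin{equation}\label{eq:airy}
\|\d_y^j\A\|_\kappa\le C\tau^{1/6-j/3}\quad(j=0,1,2),\qquad \|\A_y\|_{L^\infty}\le C\tau^{-1/3}.
\end{equation}

\begin{proposition}\label{p:corner}
Under the assumptions of Theorem~\ref{t:main} there are $\kappa,\gamma>0$ and a bounded global solution $U$ of \eqref{eq:corner} such that
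\begin{equation}\label{eq:Ureg}
U-\bar u-\delta\A\in X^1_\kappa([0,S])
\end{equation}
for every $S>0$, and $\|Z\|_{X^1_\kappa([s,s+1])}\le Ce^{-\gamma s}$ for $s\ge1$.
\end{proposition}

\begin{proof}[Proof in cases {\rm(a)} and {\rm(c)}]
We may assume $\delta\ne0$.

{\bf Step 1: local existence, for any flux.} The function $U-\bar u-\delta\A$ must solve \eqref{eq:pert} with $a=\bar u+\delta\A$, $r=f(a)-f(\bar u)$ and zero initial value. For a tame flux, \eqref{eq:airy} and Lemma~\ref{l:pert}(i) give a unique global solution satisfying \eqref{eq:Ureg} with $\kappa=1$, and hence with any $\kappa\le1$.

For a general flux we use truncations on larger and larger intervals. By \eqref{eq:Ureg} the corresponding solutions solve \eqref{eq:corner} for a positive time, and by uniqueness they agree as long as they stay where the flux is unchanged. We obtain a maximal solution on an interval $[0,\tau_*[$, and $\tau_*=\infty$ if $U$ is bounded.

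For small $\kappa$, the function $Z=U-\bar a$ solves \eqref{eq:z} and lies in $X^1_\kappa$ on compact subintervals of $]0,\tau_*[$. So it satisfies \eqref{eq:diss} there.

{\bf Step 2: case (a).} Here $P(\bar a,\cdot)$ is convex, and $P(\bar a,z)\ge c_0\min\{z^2,1\}$ for some $c_0>0$. Therefore
\[
E\ge\int|Z_y|\sqrt{2P(\bar a,Z)}\ge\sqrt{2c_0}\int_0^{\|Z\|_{L^\infty}}\min\{\xi,1\}\,d\xi .
\]
Since $E$ is finite and nonincreasing for $\tau>0$, the solution is bounded and global. We truncate $f$ outside an interval containing the ranges of $U$ and $\bar a$, and apply Theorem~\ref{t:global}.

{\bf Step 3: case (c).} Choose $\eta>0$ with $f'<0$ on $[\bar u-\eta,\bar u+\eta]$. Fix a truncation on this interval, and solve \eqref{eq:corner} for it, with $|\delta|\le\eta$. In this step the constants do not depend on $\delta$.

Lemma~\ref{l:pert}(i) gives $\|U-\bar u-\delta\A\|_{X^0_\kappa([0,1])}\le C|\delta|$. Lemma~\ref{l:lin}, with $g=f(\bar u)-f(U)$, then gives the same bound in $X^1_\kappa([0,1])$. Also $\|\bar V\|_{H^1}\le C|\delta|$, and $E$ is comparable to $\|Z\|_{H^1}^2$. So \eqref{eq:diss} yields $\|Z(\tau)\|_{H^1}\le C|\delta|$ for $\tau\ge1$. Thus $|U-\bar u|\le C|\delta|$ everywhere. If $C|\delta|\le\eta$, then $U$ solves the original problem, and Theorem~\ref{t:global} gives the decay.
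\end{proof}

\subsection{The quadratic flux}
We now prove Proposition~\ref{p:corner} in case (b). After an affine change of the unknown we have $\bar u=0$ and $f(s)=-cs+3s^2$, so $h(0,s)=c-2s$. Condition \eqref{eq:adm} at $t=0$ becomes
\[
c>0,\qquad c-2\delta>0 .
\]
We assume $\delta\neq0$ and fix $\kappa\in\,]0,1]$ with $2\kappa^2<\min\{c,c-2\delta\}$. Let $U$ be the maximal solution from Step~1 above, and let $E$ and $\mu=-\frac d{d\tau}\int U$ be as in \eqref{eq:diss}.

{\bf Step 1: the Miura transform.} Define $\M:H^1_\kappa\to L^2_\kappa$ by $\M v:=-v_y-v^2$. For $b\in H^1$, the operator $\d_y+b:H^1_\kappa\to L^2_\kappa$ has the inverse
\[
g\longmapsto-\int_y^\infty\exp\Big(\int_y^{y'}b\Big)g(y')\,dy',
\]
with norm bounded in terms of $\|b\|_{H^1}$. Indeed, $|\int_y^{y'}b|\le\|b\|\sqrt{y'-y}$. This gives the bound by Young's convolution inequality, and it shows that $\exp(-\int_0^yb)\notin L^2_\kappa$. Since $\M v_2-\M v_1=(\d_y+v_1+v_2)(v_1-v_2)$, we get
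\begin{equation}\label{eq:bilip}
C^{-1}\|v_1-v_2\|_{H^1_\kappa}\le\|\M v_1-\M v_2\|_\kappa\le C\|v_1-v_2\|_{H^1_\kappa},
\end{equation}
where $C$ depends only on the unweighted $H^1$ norms of $v_1,v_2$. So $\M$ is injective, and by the inverse function theorem it is a diffeomorphism onto an open set. Thus $v:=\M^{-1}U$ is defined and continuous on a maximal interval $[0,\tau_1[\,\subseteq[0,\tau_*[$, with $v|_{\tau=0}=0$.

On compact intervals $I\subset\,]0,\tau_1[$, the relation $v_y=-U-v^2$ gives $v\in C^0(I;H^2_\kappa)\cap L^2(I;H^3_\kappa)$. Moreover $U_\tau=m_y$, with $m:=-f(U)-U_{yy}\in L^2(I;L^2_\kappa)$. With $b=v(\tau)+v(\sigma)$ we have
\[
(\d_y+b)\Big[v(\tau)-v(\sigma)+\int_\sigma^\tau m\Big]=b\int_\sigma^\tau m .
\]
Hence $\|v(\tau)-v(\sigma)\|_\kappa\le C\int_\sigma^\tau\|m\|_\kappa$ for $\sigma<\tau$ in $I$, and so $v_\tau\in L^2(I;L^2_\kappa)$.

Set $n:=cv+2v^3-v_{yy}$. Miura's identity $U_\tau-m_y=-(\d_y+2v)(v_\tau-n_y)$ and the injectivity of $\d_y+2v$ on $L^2_\kappa$ give
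\begin{equation}\label{eq:mkdv}
v_\tau=n_y,\qquad (v_y+v^2)|_{y=0}=-\delta .
\end{equation}
This is a KdV-type equation with the decreasing flux $F(s):=-cs-2s^3$.

Write $v_0(\tau)$ and $n_0(\tau)$ for the values of $v$ and $n$ at $y=0$. We have $v_0=\int(U+v^2)$ and
\[
\frac d{d\tau}\int v^2=-2v_0n_0-2\int v_yn=-2v_0n_0+cv_0^2+v_0^4-v_y(\tau,0)^2 .
\]
So $v_0\in H^1(I)$, and the boundary condition in \eqref{eq:mkdv} gives
\begin{equation}\label{eq:riccati}
v_0'=G(v_0)-\mu-2v_0n_0,\qquad G(s):=(c-2\delta)s^2-\delta^2 .
\end{equation}

{\bf Step 2: a Lyapunov functional and global bounds.} Define
\[
\mathcal L(v):=\frac12\int(v_y^2+v^4+cv^2)-\frac{v_0^3}3-\delta v_0=\frac12\|\M v\|^2+\frac c2\|v\|^2-\delta v_0 .
\]
The regularity found in Step~1 allows us to differentiate it in time. By \eqref{eq:mkdv},
\begin{equation}\label{eq:L}
\frac d{d\tau}\mathcal L(v)=\int nv_\tau-\big[v_y(\tau,0)+v_0^2+\delta\big]v_0'=-\frac12n_0^2 .
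\end{equation}
In particular $\mathcal L(v)\le\mathcal L(0)=0$. On the other hand $v_0=\int e^{-y}(v+U+v^2)$, whence
\[
\mathcal L(v)\ge\frac12\|U\|^2+\frac12\min\{c,c-2\delta\}\|v\|^2-|\delta|\big(\|U\|+\|v\|\big).
\]
Therefore $\|U\|$, $\|v\|$ and $|v_0|$ are bounded on $[0,\tau_1[$. So is $\|v_y\|$, because $\|v_y\|^2\le\|U\|^2+\frac23|v_0|^3$. If $\tau_1<\tau_*$, then by \eqref{eq:bilip} $v$ has a limit in $H^1_\kappa$ at $\tau_1$ and can be continued. Hence $\tau_1=\tau_*$.

Now $P(\bar V,Z)=-\frac12f'(\bar V)Z^2-Z^3$, and $\|Z\|$ is bounded. The Gagliardo--Nirenberg inequality gives $E\ge\frac14\|Z_y\|^2-C$. By \eqref{eq:diss}, $U$ is bounded in $H^1$ away from $\tau=0$. We conclude that $U$ is bounded and $\tau_*=\infty$. By \eqref{eq:diss} and \eqref{eq:L}, both $\mu$ and $n_0$ belong to $L^2(]1,\infty[)$.

{\bf Step 3: convergence of the boundary value.} Put $\mathcal D(s):=\int_s^\infty(\mu^2+n_0^2)\,d\tau$. Multiplying \eqref{eq:riccati} by $G(v_0)$ we get, for $1\le s<S$,
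\[
\int_s^SG(v_0)^2\,d\tau\le2\Big|\int_{v_0(s)}^{v_0(S)}G(\xi)\,d\xi\Big|+C\mathcal D(s).
\]
Thus $G(v_0)$ and $v_0'$ are in $L^2(]1,\infty[)$. It follows that $G(v_0)\to0$, and that $v_0$ tends to one of the two simple zeros of $G$, say $\beta$. For large times $|G(v_0)|$ is comparable to $|v_0-\beta|$. Letting $S\to\infty$ above and using \eqref{eq:riccati} again, we obtain for large $s$
\begin{equation}\label{eq:v0}
\int_s^\infty\big(|v_0-\beta|^2+|v_0'|^2\big)\,d\tau\le C|v_0(s)-\beta|^2+C\mathcal D(s).
\end{equation}

{\bf Step 4: conclusion.} Let $\bar v$ be the profile for the flux $F$ joining $\beta$ to $0$. It satisfies $\bar v_y=-\bar v\sqrt{c+\bar v^2}$. The function $\zeta:=v-\bar v-(v_0-\beta)e^{-y}$ solves \eqref{eq:pert} with flux $F$, $a=\bar v$ and
\[
r=F(v)-F(\bar v+\zeta)-(v_0'-v_0+\beta)e^{-y}.
\]
Here $\|r\|_\kappa\le C(|v_0-\beta|+|v_0'|)$. Since $v$ and $\zeta$ are bounded we may truncate $F$. Then \eqref{eq:forced} and \eqref{eq:v0} give, for large $s$,
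\begin{equation}\label{eq:vdecay}
\int_s^\infty\|v-\bar v\|_{H^1_\kappa}^2\,d\tau\le C\|v(s)-\bar v\|_{H^1_\kappa}^2+C\mathcal D(s).
\end{equation}

In particular $v(\sigma_j)\to\bar v$ in $H^1_\kappa$ along some sequence $\sigma_j\to\infty$. Then $U(\sigma_j)$ converges to $\bar U:=\M\bar v$ in $L^2$. It is bounded in $H^1$, so the convergence is uniform and $\bar U(0)=\delta$. From $\bar U=\bar v(\sqrt{c+\bar v^2}-\bar v)$ one computes $\sqrt{c-2\bar U}=\sqrt{c+\bar v^2}-\bar v$ and $\bar U_y=-\bar U\sqrt{c-2\bar U}$. By \eqref{eq:V}, $\bar U=\bar V$.

It remains to bound $\mathcal D(s)$. Since $Z(\sigma_j)\to0$ in $L^2\cap L^\infty$, we have $\liminf E(\sigma_j)\ge0$. So \eqref{eq:diss} gives
\[
\int_s^\infty\mu^2\,d\tau\le2E(s)\le C\|Z(s)\|_{H^1}^2 .
\]
The function $\bar v$ satisfies $c\bar v+2\bar v^3-\bar v_{yy}=0$ and the boundary condition in \eqref{eq:mkdv}, so it is a critical point of $\mathcal L$ on $H^1$. Hence \eqref{eq:L} gives
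\[
\int_s^\infty n_0^2\,d\tau=2\big[\mathcal L(v(s))-\mathcal L(\bar v)\big]\le C\|v(s)-\bar v\|_{H^1}^2 .
\]
By \eqref{eq:bilip}, $\|v-\bar v\|_{H^1_\kappa}$ is comparable to $\|Z\|_\kappa$. So \eqref{eq:vdecay} shows that $Z$ satisfies \eqref{eq:datko}. We truncate $f$ and apply Lemma~\ref{l:datko}. This completes the proof of Proposition~\ref{p:corner}.\qed

\section{Proof of the boundary-layer stability}\label{s:main}
We work in the fast variables, on $0\le\tau\le S:=T_0/\eps$, with $\eps\le1$. We write $U^\eps(\tau,y):=u^\eps(\eps\tau,\eps y)$. The functions $u$, $V$ and their derivatives are evaluated at $(\eps\tau,\eps y)$ and $(\eps\tau,y)$, respectively. The approximate solution is
\[
a:=u+V+Z .
\]
The functions $u$, $u^0+V$, $u+V$, $U$ and $a$ take values in a compact interval independent of $\eps$. We replace $f$ by a truncation on the $1$-neighborhood of that interval. For this flux, Proposition~\ref{p:wp} below provides a solution with
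\begin{equation}\label{eq:Uepsreg}
U^\eps-\delta\A\in C^0([0,S];H^1)\cap L^2(]0,S[;H^2).
\end{equation}
We will show that $|U^\eps-a|\le1$, so that the truncation has no effect.

\subsection{The equation for the corrected remainder}
By Proposition~\ref{p:corner} and \eqref{eq:airy},
\begin{equation}\label{eq:Z}
\|Z\|_{L^\infty}+\|Z\|_\kappa\le Ce^{-\gamma\tau},\qquad\|Z\|_{H^1}^2\le C\tau^{-1/3}e^{-\gamma\tau}.
\end{equation}
The errors will be measured by
\[
\omega(\tau):=\eps+e^{-\gamma\tau}+(1+\tau)\big(1+\|Z(\tau)\|_{H^1}\big)\|Z(\tau)\|_{H^2_\kappa}.
\]
On $]0,1]$ the last term is at most $C\tau^{-1/6}(\tau^{-1/2}+\ell(\tau))$, with $\ell\in L^2(]0,1[)$. Its integral over $[s,s+1]$ decays exponentially in $s$. Hence
\begin{equation}\label{eq:omega}
\int_0^S\omega\,d\tau\le C .
\end{equation}

The functions $a$ and $U^\eps$ have the same initial and boundary values, and the same singular part $\delta\A$. So $z:=U^\eps-a$ belongs to $X^1([0,S])$ and vanishes at $\tau=0$. Put $d:=u+V-\bar a$, so that $a=U+d$, and
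\[
H(b;\xi,\eta):=f(b+\xi+\eta)-f(b+\xi)-f(b+\eta)+f(b).
\]
Equations \eqref{eq:cl}, \eqref{eq:bl} and \eqref{eq:corner} give $a_\tau+[f(a)]_y+a_{yyy}=r_y$, where
\[
r=r_1+r_2+r_3+r_4:=\eps^2u_{xx}-\eps\int_y^\infty V_t+H(u^0;V,u-u^0)+H(\bar a;Z,d).
\]
Therefore $z$ solves \eqref{eq:pert}.

\subsection{Proof of \eqref{eq:main} and \eqref{eq:sup}}
To handle the region where $f'(a)$ may be positive, we use the weight
\[
\psi(\tau,y):=1-e^{-\eps y}+e^{-\gamma\tau}\le\min\{2,\ \eps y+e^{-\gamma\tau}\}.
\]

{\bf Step 1: control of the error.} We claim that
\begin{equation}\label{eq:r}
\|r\|\le C\eps,\qquad\|r_\tau\|_{H^{-1}}+\|\psi r_y\|\le C\eps\omega .
\end{equation}
By scaling, $\|r_1\|\le C\eps^{3/2}$ and $\|\d_\tau r_1\|+\|\d_yr_1\|\le C\eps^{5/2}$. Next,
\[
|H|+|\d_bH|\le C|\xi||\eta|,\qquad|\d_\xi H|\le C|\eta|,\qquad|\d_\eta H|\le C|\xi| ,
\]
and $|u-u^0|+|\d_t(u-u^0)|\le C\eps y$. Together with \eqref{eq:Vdecay}, this gives
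\[
|r_j|+|\d_yr_j|+\eps^{-1}|\d_\tau r_j|\le C\eps(1+y)e^{-k_0y}\qquad\text{for }j=2,3 .
\]
So $r_1,r_2,r_3$ satisfy \eqref{eq:r}.

For $r_4$ we use $|d|+|d_y|\le C\eps(1+\tau+y)$ and $|d_\tau|\le C\eps$. They give
\[
\|r_4\|\le C\eps(1+\tau)\|Z\|_\kappa\le C\eps,\qquad\|\d_yr_4\|\le C\eps(1+\tau)\|Z\|_{H^1_\kappa}\le C\eps\omega .
\]
We have $Z_\tau=m_y$, where $m:=p(\bar a,Z)-Z_{yy}$ satisfies $\|m\|_\kappa\le C\|Z\|_{H^2_\kappa}$. Thus
\[
\d_\tau r_4=d_\tau\,\d_\eta H+\theta m_y,\qquad\theta:=f'(U+d)-f'(U).
\]
The first term has $L^2$ norm at most $C\eps\|Z\|$. For the second, note that $|\theta|\le C\eps(1+\tau+y)$ and $|\theta_y|\le C\eps(1+\tau+y)(1+|Z_y|)$. So for $\varphi\in H^1_0$
\[
\Big|\int m\,(\theta\varphi)_y\Big|\le C\eps(1+\tau)\|m\|_\kappa\big(1+\|Z_y\|\big)\|\varphi\|_{H^1}\le C\eps\omega\|\varphi\|_{H^1}.
\]
This proves \eqref{eq:r}.

{\bf Step 2: energy estimates.} Lemma~\ref{l:pert}(ii)--(iii) applies, without exponential weight, on compact subintervals of $]0,S]$. We have $a_\tau=d_\tau+m_y$, $|N|\le Cz^2$ and
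\[
|\d_y[N(a,z)]|\le C|z||z_y|+C(1+|Z_y|)z^2 .
\]
Therefore $|\langle a_\tau,N\rangle|\le C\omega\|z\|_{H^1}^2$. By \eqref{eq:E1} and \eqref{eq:r},
\begin{equation}\label{eq:est1}
\frac d{d\tau}\int\Big[\frac12z_y^2+P(a,z)-rz\Big]\le C\omega\big(\|z\|_{H^1}^2+\eps^2\big).
\end{equation}

Next we apply \eqref{eq:E0} with the weights $1-e^{-\eps y}$ and $1$, multiply the second inequality by $e^{-\gamma\tau}$, and add. We have $\psi_\tau\le0$, $0\le\psi_y\le\eps$ and $|\psi_{yyy}|\le\eps$. By \eqref{eq:Vdecay}, $\psi|a_y|\le C(\eps+e^{-\gamma\tau}+|Z_y|)$. Using \eqref{eq:r} once more, we obtain
\begin{equation}\label{eq:est0}
\frac d{d\tau}\int\psi z^2\le C\omega\big(\|z\|_{H^1}^2+\eps^2\big).
\end{equation}

{\bf Step 3: conclusion.} By \eqref{eq:Z},
\[
|a-u^0-V|\le C\min\{1,\eps y\}+Ce^{-\gamma\tau}\le C\psi .
\]
So there is $\lambda>0$ such that $-f'(a)+\lambda\psi\ge-f'(u^0+V)$ everywhere. Define
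\[
\mathcal F:=\int\Big[\frac12z_y^2+P(a,z)+\frac\lambda2\psi z^2-rz\Big]+\Lambda\eps^2 .
\]
We have $P(a,z)\ge-\frac12f'(a)z^2-C|z|^3$. By \eqref{eq:coer} and \eqref{eq:r}, we can choose $\Lambda$ and $\eta_0>0$, independent of $\eps$, so that
\[
\mathcal F\ge\frac\nu4\|z\|_{H^1}^2+\eps^2\qquad\text{whenever }\|z\|_{H^1}\le\eta_0 .
\]
The function $\mathcal F$ is continuous on $[0,S]$, and $\mathcal F(0)=\Lambda\eps^2$. As long as $\|z\|_{H^1}\le\eta_0$, estimates \eqref{eq:est1} and \eqref{eq:est0} give $\mathcal F'\le C\omega\mathcal F$. Gr\"onwall's lemma and \eqref{eq:omega} then give $\|z\|_{H^1}\le C\eps$. For small $\eps$ the value $\eta_0$ is therefore never reached, and
\begin{equation}\label{eq:final}
\|z(\tau)\|_{L^\infty}\le\|z(\tau)\|_{H^1}\le C\eps\le1\qquad\text{for }0\le\tau\le T_0/\eps .
\end{equation}
In particular $u^\eps$ solves \eqref{eq:KdV} for the original flux.

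Finally, $w^\eps(t,x)=(z+Z)(t/\eps,x/\eps)$, and the left-hand side of \eqref{eq:main} equals $\eps\|(z+Z)(t/\eps)\|_{H^1}^2$. So \eqref{eq:final} is the assertion about $w^\eps-Z$. Estimates \eqref{eq:main} and \eqref{eq:sup} follow from \eqref{eq:final} and \eqref{eq:Z}, since $Z=0$ when $\delta=0$.

\subsection{Proof of \eqref{eq:lower}}
Suppose that \eqref{eq:lower} fails, and set $\tilde z(t,y):=\eps^{-1}z(t/\eps,y)$. For $t\ge t_1$ the corner layer is exponentially small, so $\tilde z\to0$ in $L^2(]t_1,t_2[\times\R_+)$ along a sequence $\eps\to0$. By \eqref{eq:pert},
\[
\eps\tilde z_t+\tilde z_{yyy}=\d_y\big[\eps^{-1}p(a,\eps\tilde z)-\eps^{-1}r\big],\qquad|\eps^{-1}p(a,\eps\tilde z)|\le C|\tilde z| .
\]
In the same space, $\eps^{-1}r_1$ and $\eps^{-1}r_4$ tend to zero. By dominated convergence,
\[
\eps^{-1}(r_2+r_3)\to r^0:=-\int_y^\infty V_t+y\,u_x(t,0)\big[f'(u^0+V)-f'(u^0)\big].
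\]
Passing to the limit in distributions we get $\d_yr^0=0$. Since $r^0$ decays in $y$, it vanishes. At $y=0$ this says that $\frac d{dt}\int V=0$ on $[t_1,t_2]$, contrary to the hypothesis.

\section{Proof of the well-posedness of \eqref{eq:KdV}}\label{s:wp}
Here $\eps$ is fixed and constants may depend on it. We keep the fast variables and $S=T_0/\eps$. The following proposition completes the proof of Theorem~\ref{t:main}.

\begin{proposition}\label{p:wp}
Let $u_{in}\in H^3(\R_+)$ and $u_b\in C^2([0,T_0])$. If $f$ is tame, then \eqref{eq:KdV} has a solution satisfying \eqref{eq:Uepsreg}. For any $f\in C^3(\R)$, a solution satisfying \eqref{eq:Uepsreg} belongs to the class \eqref{eq:class} and is the only solution in that class.
\end{proposition}

\subsection{Uniqueness}
By \eqref{eq:airy}, a solution satisfying \eqref{eq:Uepsreg} belongs to \eqref{eq:class}, and $U^\eps_y\in L^1(]0,S[;L^\infty)$. Let $U^\eps+z$ be another solution in that class. Both are bounded, so we may truncate $f$. Then $z\in X^0([0,S])$ solves \eqref{eq:pert} with $a=U^\eps$ and $r=0$. Inequality \eqref{eq:E0} with $\psi=1$ gives $\frac d{d\tau}\|z\|^2\le C\|U^\eps_y\|_{L^\infty}\|z\|^2$, and hence $z=0$.

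\subsection{Existence}
We first solve the equation on the line, and then correct the boundary value in a weighted space.

{\bf Step 1: the whole line.} Extend $u_{in}(\eps\,\cdot)$ to a function in $H^3(\R)$. We claim that $q_\tau+[f(q)]_y+q_{yyy}=0$ has a solution with this datum and with
\[
q\in L^\infty(]0,S[;H^3(\R))\cap W^{1,\infty}(]0,S[;L^2(\R)).
\]
We use the following result of Kato \cite{Kato79,Kato83}. For $f\in C^\infty$ and a datum in $H^2(\R)$, there is a unique local solution, continuous with values in $H^2(\R)$, on a time interval depending only on the $H^2$ norm of the datum. If the datum lies in $H^\infty(\R)$, so does the solution on that interval.

Mollify the flux and the datum. The conservation of $\int_\R q^2$ and $\int_\R[\frac12q_y^2+P(0,q)]$ bounds the $H^1$ norm, since $|P(0,q)|\le Cq^2$. Integration by parts and the Gagliardo--Nirenberg inequality then give
\[
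\frac d{d\tau}\int_\R\Big[q_{yy}^2-\frac53f'(q)q_y^2\Big]=\frac13\int_\R\big[5f'(q)f''(q)-f'''(q)q_{yy}\big]q_y^3\le C+C\int_\R q_{yy}^2 .
\]
So the $H^2$ norm stays bounded and the solution exists on $[0,S]$. Finally, $\frac d{d\tau}\int_\R q_\tau^2=-\int_\R f''(q)q_yq_\tau^2$. This bounds $q_\tau$ in $L^2$, and by the equation also $q_{yyy}$. All these bounds depend only on $S$, on the $H^3$ norm of the datum and on the suprema of $|f'|,|f''|,|f'''|$. The Arzel\`a--Ascoli theorem allows us to remove the mollification, which proves the claim.

{\bf Step 2: the half-line.} Let $\chi(y)$ be smooth, equal to $0$ near $y=0$ and to $1$ for $y\ge1$. Take $\kappa=1$ and set
\[
b:=\chi q+(1-\chi)\big[u_b(\eps\tau)-\delta\big]+\delta\A,\qquad R:=b_\tau+[f(b)]_y+b_{yyy}.
\]
Then $b|_{y=0}=u_b(\eps\tau)$. We have $\A_\tau+\A_{yyy}=0$, and $R=[f(q+\delta\A)-f(q)]_y$ for $y\ge1$. So \eqref{eq:airy} gives $R\in L^2(]0,S[;L^2_\kappa)$.

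We apply Lemma~\ref{l:pert}(i) with $a=b$, $r=-\int_y^\infty R$, and the initial value $(1-\chi)[u_{in}(\eps y)-u_{in}(0)]$, which lies in $H^1_\kappa\cap H^1_0$. It gives a solution $z\in X^1_\kappa([0,S])$ of \eqref{eq:pert}. Then $U^\eps:=b+z$ solves the problem and satisfies \eqref{eq:Uepsreg}.\qed

\appendix
\section{Proof of Lemma~\ref{l:lin}}
Call a solution \emph{regular} if $z\in C^1(I;L^2_\kappa)\cap C^0(I;H^3_\kappa\cap H^1_0)$ and $g\in C^0(I;H^1_\kappa)$. Put $m:=g-z_{yy}$, so that $z_\tau=m_y$. For a regular solution and $\psi$ as in Lemma~\ref{l:pert}(ii), integration by parts gives
\begin{gather}
\frac d{d\tau}\int\frac\psi2z^2+\frac32\int\psi'z_y^2+\frac{\psi(0)}2z_y(\tau,0)^2=\int\Big[\frac{\psi'''}2z^2-g(\psi z)_y\Big],\label{eq:I0}\\
\frac d{d\tau}\int\frac\psi2z_y^2+\int\psi gz_\tau+\int\psi'\Big[\frac{m^2}2+z_yz_\tau\Big]+\frac{\psi(0)}2m(\tau,0)^2=0 .\label{eq:I1}
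\end{gather}
With $\psi=e^{\kappa y}$, identity \eqref{eq:I0} gives the estimate for $j=0$, and the same bound for $z_y(\cdot,0)$ in $L^2(I)$. After one more integration by parts, \eqref{eq:I1} becomes
\begin{multline*}
\frac12\frac d{d\tau}\|z_y\|_\kappa^2+\frac{3\kappa}2\|m\|_\kappa^2+\frac12m(\tau,0)^2\\
=\big[m(g+\kappa z_y)\big]_{y=0}+\int e^{\kappa y}m\,(g_y+2\kappa g+\kappa^2z_y).
\end{multline*}
By Young's inequality this gives the estimate for $j=1$.

For existence, consider $A=-\d_y^3$ on $L^2_\kappa$, with domain $H^3_\kappa\cap H^1_0$. The computation leading to \eqref{eq:I0} shows that $A-\kappa^3/2$ is dissipative. Moreover $8-A$ is onto. Indeed, $8+(i\xi-\kappa/2)^3\neq0$ for real $\xi$, so the equation $8z+z'''=\varphi$ can be solved in the weighted space on the line by Fourier transform. Subtracting a multiple of $e^{-2y}$ restores the boundary condition.

By the Lumer--Phillips theorem, $A$ generates a strongly continuous semigroup. So there is a regular solution whenever $z_0\in C_c^\infty(\R_+)$ and $g\in C^1(I;H^1_\kappa)$. The general case follows by density from the two estimates.

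For uniqueness, let $z\in X^0_\kappa(I)$ be a solution with zero data. Its time mollifications are regular in the interior of $I$, by the equation. Passing to the limit in \eqref{eq:I0} gives $\frac d{d\tau}\|z\|_\kappa^2\le\kappa^3\|z\|_\kappa^2$, so $z=0$.

\section{Proof of Lemma~\ref{l:pert}}
We have $|\d_y[p(a,z)]|\le C|z_y|+C\min\{1,|z|\}|a_y|$. Hence $p(a,z)\in L^2(I;H^1_\kappa)$ whenever $z\in X^0_\kappa(I)$.

{\bf Proof of (i).} We have $\|p(a,z_1)-p(a,z_2)\|_\kappa\le\sup|f'|\,\|z_1-z_2\|_\kappa$. By Lemma~\ref{l:lin}, the map sending $z$ to the solution of the linear equation with $g=p(a,z)-r$ is a contraction in $X^0_\kappa$ on short intervals. Their length depends only on $\sup|f'|$ and $\kappa$. Iteration gives existence, uniqueness and the Lipschitz bound. The last assertion follows from Lemma~\ref{l:lin} with $j=1$.

{\bf Proof of (ii).} Let $g=p(a,z)-r\in L^2(I;H^1_\kappa)$, and let a superscript $\eta$ denote mollification in time. Then $z^\eta$ is a regular solution with source $g^\eta$ in the interior of $I$. It satisfies \eqref{eq:I0} and \eqref{eq:I1}, also when $\kappa=0$. In \eqref{eq:I0} we drop the boundary term and let $\eta\to0$. Since $\d_y[P(a,z)]=pz_y-a_yN$, we have
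\[
-\int g(\psi z)_y=-\int\psi'(pz-P)-\int\psi a_yN-\int\psi r_yz ,
\]
and \eqref{eq:E0} follows.

{\bf Proof of (iii).} Identity \eqref{eq:I1} with $\psi=1$ can be written as
\[
\frac d{d\tau}\int\Big[\frac12(z^\eta_y)^2-r^\eta z^\eta\Big]+\langle z^\eta_\tau,[p(a,z)]^\eta\rangle+\langle r^\eta_\tau,z^\eta\rangle+\frac12m^\eta(\tau,0)^2=0 .
\]
Here $z_\tau=m_y\in L^2(I;H^{-1})$. Moreover $p(a,z)$ and $N(a,z)$ depend continuously in $H^1_0$ on $(a,z)$, with respect to the $H^1$ norm. So all terms but the last converge in distributions as $\eta\to0$. Mollifying $a$ and $z$ shows in the same way that
\[
\frac d{d\tau}\int P(a,z)=\langle z_\tau,p\rangle-\langle a_\tau,N\rangle .
\]
Dropping the nonnegative last term above, we obtain \eqref{eq:E1}. If $\kappa>0$, then $m^\eta(\tau,0)=-\frac d{d\tau}\int z^\eta=\mu^\eta$. Keeping this term and using the weak lower semicontinuity of the $L^2$ norm gives \eqref{eq:diss}.

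\end{document}
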